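\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{Not}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}

\title[Semilinear waves with scale-invariant damping]
{A Short Proof of Global Existence for Semilinear Waves with Scale-Invariant Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D'Abbicco's theorems on global small data solutions to
\[ u_{tt}-\Delta u+\frac{\mu}{1+t}\,u_t=f(t,u),\qquad \mu\geq2, \]
with data in the energy space and in~$L^m$, $1\leq m\leq 2$. One energy identity for an ordinary differential equation replaces the Hankel functions and their analysis in three frequency zones. The argument covers the whole range of the parameters, including the threshold values of~$\mu$ and the models with time-dependent speed. The logarithmic loss at the threshold is removed for~$m>1$.
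\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For the damped wave equation
\[ u_{tt}-\Delta u+u_t=|u|^p,\qquad t\geq0,\ x\in\R^n, \]
the Fujita exponent~$1+2/n$ separates blow-up from global existence for small, compactly supported data~\cite{TY,Z}. For data which are small in the energy space and in~$L^m$, its place is taken by~$1+2m/n$ (see~\cite{IO}). The Fujita exponent also governs a large class of time-dependent dampings~$b(t)u_t$, called \emph{effective}~\cite{DALR}.

The coefficient~$b(t)=\mu/(1+t)$ lies on the border of that class. D'Abbicco~\cite{DA} proved that global solutions still exist above~$1+2m/n$ when~$\mu\geq2+n(2/m-1)$. The main work in his proof is linear. Following Wirth~\cite{W04}, he writes four Fourier multipliers as determinants of Hankel functions and estimates each of them in three frequency zones, first for~$L^2$ data and then for~$L^m$ data. Later results for smaller~$\mu$ in low dimensions, such as~\cite{DA20,LY}, also rely on Bessel functions. Multiplier methods in the physical space avoid special functions, but those known to us give less. Wakasugi~\cite{Waka} needs~$\mu\to\infty$ as~$p\downarrow1+2/n$, and loses a small power of~$t$ in the decay. Fino and Hamza~\cite{FH} obtain $L^2-L^2$ estimates, with a small loss at~$\mu=2$, and do not treat the additional decay of~$L^m$ data.

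\bigskip

Here we show that an elementary energy argument gives the full result. The problem is
\begin{equation}\label{eq:CP}
\begin{cases}
u_{tt}-\Delta u+\frac{\mu}{1+t}\,u_t=f(t,u), & t\geq0,\ x\in\R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x).
\end{cases}
\end{equation}

\begin{Hyp}\label{Hyp:f}
The function~$f$ is measurable in~$t$, and
\begin{equation}\label{eq:f}
f(t,0)=0,\qquad |f(t,u)-f(t,v)|\lesssim(1+t)^\gamma\,|u-v|\,(|u|+|v|)^{p-1},
\end{equation}
where~$\gamma\geq-2$, $p>1$, and~$p\leq n/(n-2)$ if~$n\geq3$.
\end{Hyp}

\begin{Not}
We write~$\|\cdot\|_q$ for the norm of~$L^q(\R^n)$.
\begin{itemize}
\item A \emph{solution} is a weak solution in~$\Cc(I,H^1)\cap\Cc^1(I,L^2)$, where~$I$ is the whole half-line of times on which the problem is posed.
\item For~$m\in[1,2]$ we set~$\D_m:=(L^m\cap H^1)\times(L^m\cap L^2)$, with its natural norm, and
\[ a:=n\Bigl(\frac1m-\frac12\Bigr). \]
\item For~$t\geq1$ we set~$L(t):=(1+\log t)^{1/2}$ if~$m=1$ and~$\mu=n+2$. In all other cases, $L(t):=1$.
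\end{itemize}
\end{Not}

The three main theorems of~\cite{DA} can be stated, and will be proved, together.

\begin{Thm}\label{Thm:main}
Let~$n\geq1$ and~$m\in[1,2]$. Assume Hypothesis~\ref{Hyp:f} and
\begin{equation}\label{eq:cond}
\mu\geq2+2a,\qquad p>1+\frac{m(2+\gamma)}{n},\qquad p\geq\frac2m.
\end{equation}
Then there is~$\epsilon>0$ such that~\eqref{eq:CP} has a unique solution whenever~$\|(u_0,u_1)\|_{\D_m}\leq\epsilon$, and
\begin{align*}
\|u(t)\|_2&\lesssim(1+t)^{-a}\,\|(u_0,u_1)\|_{\D_m},\\
\|(\nabla u,u_t)(t)\|_2&\lesssim(1+t)^{-a-1}\,L(1+t)\,\|(u_0,u_1)\|_{\D_m}.
\end{align*}
\end{Thm}

\begin{Rem}
The cases~$m=2$, $m=1$ and~$m\in[1,2)$ give Theorems~1, 2 and~3 of~\cite{DA}, respectively. There, the second condition in~\eqref{eq:cond} is imposed if~$\gamma+2\geq n(2-m)/m^2$, and the third one otherwise. This inequality on~$\gamma$ says precisely that~$1+m(2+\gamma)/n\geq2/m$, so in either case both conditions hold. The restriction~$n\leq4/(2-m)$ in~\cite{DA} follows from the bounds on~$p$.

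At the threshold~$\mu=2+2a$ we have~$a+1=\mu/2$, and for~$m<2$ the energy estimate in~\cite{DA} carries a factor~$\log(e+t)$. Theorem~\ref{Thm:main} has no such factor for~$m>1$. For~$m=1$ it has the square root, which also appears in~\cite[Theorem~2]{DA20}. Some loss is then unavoidable, see Appendix~\ref{sec:app}.
\end{Rem}

\begin{Rem}
The step which shortens the proof is Lemma~\ref{Lem:ode}. Its ingredients have a long history. Energies corrected by multiples of~$uu_t$ and~$u^2$ go back at least to~\cite{Matsu,Ue}, and the functionals closest to ours that we know are those in~\cite[Section~2]{FH}. Using such a functional at each fixed frequency is the energy method in the Fourier space~\cite{UKS,IN}. For time-dependent damping, see also~\cite{VL,GG}. Our contribution is a choice of coefficients for which one differential inequality holds at all times and frequencies, and integrates to the sharp rate. The fixed point scheme is the usual one, as in~\cite{DA}.
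\end{Rem}

No result of the papers above is used in the proofs. We use the Sobolev embedding~$H^1\subset L^q$ for~$2\leq q\leq2p$, and the Hardy--Littlewood--Sobolev inequality in the form
\begin{equation}\label{eq:HLS}
\bigl\||\xi|^{-a}\,\widehat h\bigr\|_2\lesssim\|h\|_m,\qquad 1<m\leq2
\end{equation}
(see~\cite[Chapter~V, Theorem~1]{Stein}; for~$m=2$ this is Plancherel's theorem).

\section{Models with time-dependent speed}\label{sec:speed}

The results of~\cite{DA} also cover the problem
\begin{equation}\label{eq:CPlambda}
\begin{cases}
u_{tt}-\lambda(t)^2\Delta u+b(t)\,u_t=f(t,u), & t\geq0,\ x\in\R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x).
\end{cases}
\end{equation}

\begin{Hyp}\label{Hyp:lambda}
The speed~$\lambda\in\Cc^1([0,\infty))$ is positive and not integrable, and
\[ b=\mu\,\frac{\lambda}{\Lambda}-\frac{\lambda'}{\lambda},\qquad\text{where}\quad\Lambda(t):=\lambda_0+\int_0^t\lambda(s)\,ds,\quad\lambda_0>0. \]
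The function~$f$ is as in Hypothesis~\ref{Hyp:f}, with~$\lambda(t)^2\Lambda(t)^\gamma$ in place of~$(1+t)^\gamma$.
\end{Hyp}

\begin{Example}
For~$\lambda=(1+t)^{q-1}$, $q>0$, and~$b=\nu/(1+t)$, take~$\Lambda=(1+t)^q/q$ and~$\mu=1+(\nu-1)/q$. For~$\lambda=e^{rt}$, $r>0$, and~$b=\nu$, take~$\Lambda=e^{rt}/r$ and~$\mu=1+\nu/r$. (The value~$\nu+1$ in~\cite[Example~2]{DA} corresponds to~$r=1$.)
\end{Example}

The next statement contains Theorems~4 and~5 of~\cite{DA}. Theorem~\ref{Thm:main} is the case~$\lambda=\lambda_0=1$.

\begin{Thm}\label{Thm:speed}
Let~$n\geq1$ and~$m\in[1,2]$. Assume Hypothesis~\ref{Hyp:lambda} and~\eqref{eq:cond}. Then there is~$\epsilon>0$ such that~\eqref{eq:CPlambda} has a unique solution whenever~$\|(u_0,u_1)\|_{\D_m}\leq\epsilon$, and
\begin{align}
\label{eq:decu}
\|u(t)\|_2&\lesssim\Lambda(t)^{-a}\,\|(u_0,u_1)\|_{\D_m},\\
\label{eq:decen}
\|(\lambda\nabla u,u_t)(t)\|_2&\lesssim\lambda(t)\,\Lambda(t)^{-a-1}\,L\bigl(\Lambda(t)/\lambda_0\bigr)\,\|(u_0,u_1)\|_{\D_m}.
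\end{align}
\end{Thm}

The classical change of variables
\[ u(t,x)=U(T,y),\qquad T=\Lambda(t)/\lambda_0\in[1,\infty),\qquad y=x/\lambda_0, \]
removes the speed. Indeed, it is a~$\Cc^2$ diffeomorphism, and
\[ (\lambda\nabla u,u_t)=\frac{\lambda}{\lambda_0}\,(\nabla U,U_T),\qquad
u_{tt}-\lambda^2\Delta u+b\,u_t=\frac{\lambda^2}{\lambda_0^2}\Bigl(U_{TT}-\Delta U+\frac{\mu}{T}\,U_T\Bigr). \]
The new nonlinearity is~$\lambda_0^2\lambda^{-2}f$, and the norms of the old and new data are equivalent. After renaming the variables, it is therefore enough to consider
\begin{equation}\label{eq:EPD}
u_{tt}-\Delta u+\frac{\mu}{t}\,u_t=f(t,u),\quad t\geq1,\qquad (u,u_t)(1)=(u_0,u_1),
\end{equation}
where~$f$ satisfies~\eqref{eq:f} with~$t^\gamma$ in place of~$(1+t)^\gamma$. Estimates \eqref{eq:decu}-\eqref{eq:decen} become
\begin{equation}\label{eq:X}
\|u\|_X:=\sup_{t\geq1}\Bigl(t^a\,\|u(t)\|_2+\frac{t^{a+1}}{L(t)}\,\|(\nabla u,u_t)(t)\|_2\Bigr)\lesssim\|(u_0,u_1)\|_{\D_m}.
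\end{equation}

\section{Linear estimates}\label{sec:linear}

For~$(u_0,u_1)\in H^1\times L^2$ and~$g\in L^1_{\mathrm{loc}}([1,\infty),L^2)$, the problem
\begin{equation}\label{eq:lin}
v_{tt}-\Delta v+\frac{\mu}{t}\,v_t=g,\quad t\geq1,\qquad(v,v_t)(1)=(u_0,u_1),
\end{equation}
has a unique solution, found as usual by solving the ordinary differential equation for~$\widehat v(\cdot,\xi)$. We put
\[ \beta:=\frac\mu2-1, \]
so that the first condition in~\eqref{eq:cond} reads~$\beta\geq a$.

\begin{Lem}\label{Lem:ode}
Let~$\mu\geq2$ and~$k>0$, and let~$w''+\frac{\mu}{t}\,w'+k^2w=0$. Then~$A(t):=(1+kt)\,|w(t)|+t\,|w'(t)|$ satisfies
\begin{equation}\label{eq:ode}
A(t)\leq C\,\Bigl(\frac{1+ks}{1+kt}\Bigr)^{\beta}A(s),\qquad1\leq s\leq t,
\end{equation}
where~$C$ depends only on~$\mu$.
\end{Lem}

\begin{Lem}\label{Lem:lin}
Let~$m\in[1,2]$ and~$\mu\geq2+2a$. Then the solution to~\eqref{eq:lin} satisfies
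\[ t^a\,\|v(t)\|_2+\frac{t^{a+1}}{L(t)}\,\|(\nabla v,v_t)(t)\|_2
\lesssim\|(u_0,u_1)\|_{\D_m}+\int_1^t s\,\bigl(\|g(s)\|_m+s^a\|g(s)\|_2\bigr)\,ds. \]
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{Lem:ode}]
We may assume that~$w$ is real. Define
\[ z:=tw'+\frac\mu2\,w,\qquad E:=z^2+\Bigl(k^2t^2+\frac{\beta\mu}{2}\Bigr)w^2,\qquad E_0:=t^2\bigl(w'^2+k^2w^2\bigr). \]
The equation gives~$z'=-k^2tw-\beta w'$. The terms in~$ww'$ cancel when we differentiate~$E$:
\begin{equation}\label{eq:identity}
\frac{E'}2=-\Bigl(tw'+\frac\mu2\,w\Bigr)\bigl(k^2tw+\beta w'\bigr)+k^2tw^2+\Bigl(k^2t^2+\frac{\beta\mu}{2}\Bigr)ww'=-\frac{\beta}{t}\,E_0.
\end{equation}
Since~$t|w'|$ and~$kt|w|$ are both at most~$\sqrt{E_0}$, we have
\[ E=E_0+\mu\,tww'+\frac{\mu(\mu-1)}2\,w^2\leq\Bigl(1+\frac{\mu}{kt}\Bigr)^2E_0. \]
Therefore
\[ E'\leq-2\beta\,\frac{k^2t}{(\mu+kt)^2}\,E=-2\beta\phi'E,\qquad\text{where}\quad\phi(t):=\log(\mu+kt)+\frac{\mu}{\mu+kt}. \]
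Thus~$e^{2\beta\phi}E$ is nonincreasing. As~$1+kt\leq e^{\phi(t)}\leq e\mu\,(1+kt)$, we obtain~\eqref{eq:ode} with~$\sqrt E$ in place of~$A$.

If~$\mu>2$, then~$\beta\mu>0$ and~$A\approx\sqrt E$, so the proof is complete. If~$\mu=2$, then~$\beta=0$ and~$A\approx\sqrt E+|w|$. In this case~$E$ is constant and~$|(tw)'|=|z|\leq\sqrt E$, which gives the missing bound~$|w(t)|\leq|w(s)|+\sqrt{E(s)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:lin}]
Fix~$t\geq1$. For~$1\leq s\leq t$ and~$\sigma\in\{\beta,\beta+1\}$, let
\[ R_s:=\frac{1+s|\xi|}{1+t|\xi|},\qquad
I_\sigma:=R_1^\sigma\,\bigl((1+|\xi|)\,|\widehat u_0|+|\widehat u_1|\bigr)+\int_1^tR_s^\sigma\,s\,|\widehat g(s)|\,ds. \]
Lemma~\ref{Lem:ode} with~$k=|\xi|$ and Duhamel's formula give~$(1+t|\xi|)\,|\widehat v|+t\,|\widehat v_t|\lesssim I_\beta$. Since~$(1+t|\xi|)^{-1}\leq R_s$, it follows that
\begin{equation}\label{eq:I}
\|v(t)\|_2\lesssim\|I_{\beta+1}\|_2,\qquad t\,\|(\nabla v,v_t)(t)\|_2\lesssim\|I_\beta\|_2.
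\end{equation}
Now~$R_s\leq s/t+(1+t|\xi|)^{-1}$, and the last term is at most~$s/t$ if~$|\xi|\geq1$. As~$\sigma\geq a$, we get
\begin{equation}\label{eq:R}
R_s^\sigma\lesssim(s/t)^a+K_\sigma,\qquad K_\sigma:=(1+t|\xi|)^{-\sigma}\,\mathbf 1_{\{|\xi|\leq1\}}.
\end{equation}
We claim that
\begin{equation}\label{eq:K}
\|K_{\beta+1}\widehat h\|_2\lesssim t^{-a}\,\|h\|_m,\qquad\|K_\beta\widehat h\|_2\lesssim t^{-a}L(t)\,\|h\|_m.
\end{equation}
If~$m>1$, this follows from~$K_\sigma\leq(t|\xi|)^{-a}$ and~\eqref{eq:HLS}. If~$m=1$, then~$a=n/2$, $\|\widehat h\|_\infty\lesssim\|h\|_1$, and
\[ \|K_\sigma\|_2^2=t^{-n}\int_{|\eta|\leq t}(1+|\eta|)^{-2\sigma}\,d\eta. \]
The integral is bounded if~$2\sigma>n$. The only other possibility is~$\sigma=\beta$ and~$\mu=n+2$, and then it is~$O(1+\log t)$. This proves~\eqref{eq:K}.

Insert~\eqref{eq:R} into~$I_\sigma$, and note that~$1+|\xi|\leq2$ on the support of~$K_\sigma$. By Minkowski's inequality,
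\[ \|I_\sigma\|_2\lesssim t^{-a}\|(u_0,u_1)\|_{H^1\times L^2}+\|K_\sigma\widehat u_0\|_2+\|K_\sigma\widehat u_1\|_2
+\int_1^ts\,\Bigl(\frac{s^a}{t^a}\,\|g(s)\|_2+\|K_\sigma\widehat g(s)\|_2\Bigr)ds. \]
Together with~\eqref{eq:I} and~\eqref{eq:K}, this proves the lemma.
\end{proof}

\section{Proof of Theorems~\ref{Thm:main} and~\ref{Thm:speed}}\label{sec:proof}

Let~$X$ be the Banach space of all~$u\in\Cc([1,\infty),H^1)\cap\Cc^1([1,\infty),L^2)$ for which the norm in~\eqref{eq:X} is finite. Let~$Nu$ be the solution to~\eqref{eq:lin} with~$g=f(t,u)$. We look for a fixed point of~$N$.

The Sobolev embedding, applied to~$y\mapsto h(ty)$, reads
\begin{equation}\label{eq:Sob}
\|h\|_q\lesssim t^{\frac nq-\frac n2}\bigl(\|h\|_2+t\,\|\nabla h\|_2\bigr),\qquad2\leq q\leq2p.
\end{equation}
Hence~$\|u(t)\|_q\lesssim t^{\frac nq-\frac nm}L(t)\,\|u\|_X$ for these~$q$. Given~$u,v\in X$, put
\[ g:=f(t,u)-f(t,v),\qquad M:=\|u-v\|_X\,\bigl(\|u\|_X+\|v\|_X\bigr)^{p-1}. \]
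For~$r\in\{m,2\}$ we have~$2\leq rp\leq2p$, so H\"older's inequality gives
\begin{equation}\label{eq:g}
\|g(t)\|_r\lesssim t^\gamma\,\|u-v\|_{rp}\bigl(\|u\|_{rp}+\|v\|_{rp}\bigr)^{p-1}\lesssim t^{\gamma+\frac nr-\frac{np}m}L(t)^pM.
\end{equation}
Consequently
\[ t\,\bigl(\|g(t)\|_m+t^a\|g(t)\|_2\bigr)\lesssim t^{-1-\kappa}L(t)^pM,\qquad\kappa:=\frac{n(p-1)}m-2-\gamma. \]
By~\eqref{eq:cond} we have~$\kappa>0$, so the right-hand side is integrable on~$[1,\infty)$. Write~$d:=\|(u_0,u_1)\|_{\D_m}$. Lemma~\ref{Lem:lin} now shows that~$N$ maps~$X$ to itself, with
\begin{equation}\label{eq:contr}
\|N0\|_X\leq Cd,\qquad\|Nu-Nv\|_X\leq C\,\|u-v\|_X\,\bigl(\|u\|_X+\|v\|_X\bigr)^{p-1}.
\end{equation}
Choose~$\epsilon$ so that~$C(4C\epsilon)^{p-1}\leq1/2$. If~$d\leq\epsilon$, then~$N$ is a contraction of the ball~$\{\|u\|_X\leq2Cd\}$ into itself. Its fixed point solves~\eqref{eq:EPD} and satisfies~\eqref{eq:X}.

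Finally, let~$u,v$ be any two solutions with the same data, not necessarily in~$X$. They are bounded in~$H^1$ on each interval~$[1,T]$. There, the first inequality in~\eqref{eq:g} with~$r=2$ and Lemma~\ref{Lem:lin} with~$m=2$ give
\[ \|(u-v)(t)\|_{H^1}\leq C_T\int_1^t\|(u-v)(s)\|_{H^1}\,ds. \]
Gronwall's lemma yields~$u=v$. This completes the proof of both theorems. \qed

\section{Data from a weighted energy space}\label{sec:weight}

This section is a supplement to the main result. In~\cite[Theorem~6]{DA}, the condition~$p\geq2$ for~$m=1$ is removed when~$f=\lambda(t)^2f_1(u)$ and the data have Gaussian decay. The proof uses local existence, an energy containing a primitive of~$f_1$, and a continuation argument. We show that the contraction above is enough, and that it allows any~$f$ as in Hypothesis~\ref{Hyp:lambda}. The weight is that of~\cite{DA}:
\[ \omega(t,x):=\exp\Bigl(\frac{\mu\,|x|^2}{2\Lambda(t)^2}\Bigr). \]

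\begin{Thm}\label{Thm:weight}
Let~$n\geq1$, $\mu\geq n+2$ and~$p>1+(2+\gamma)/n$, and assume Hypothesis~\ref{Hyp:lambda}. If~$d:=\|\omega(0)\,(u_0,\nabla u_0,u_1)\|_2$ is small enough, then~\eqref{eq:CPlambda} has a unique solution. It satisfies \eqref{eq:decu}-\eqref{eq:decen} with~$m=1$ and with~$d$ as the norm of the data. Moreover, $\omega\,(u,\nabla u,u_t)\in\Cc([0,\infty),L^2)$, and
\[ \|\omega u(t)\|_2\lesssim\Lambda(t)\,d,\qquad\|\omega\,(\lambda\nabla u,u_t)(t)\|_2\lesssim\lambda(t)\,d. \]
\end{Thm}

\begin{Rem}
The estimates printed in~\cite[Theorem~6]{DA} differ from these in three places. The factor~$L$ is absent at~$\mu=n+2$, the bound for~$\|\omega u\|_2$ has~$\lambda\Lambda$ in place of~$\Lambda$, and the bound for~$\|u\|_2$ omits~$\nabla u_0$ from the norm of the data. We do not claim these variants. The first one fails by Appendix~\ref{sec:app}.
\end{Rem}

We work again with~\eqref{eq:EPD}, for which~$\omega=e^\psi$ and~$\psi=\mu|x|^2/(2t^2)$. The next two inequalities belong to the method of~\cite{TY,IT}. We include their proofs.

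\begin{Lem}\label{Lem:weight}
If~$\theta\in(0,1]$ and~$\omega h,\,\omega\nabla h\in L^2$, then
\begin{equation}\label{eq:Poinc}
\|\omega^\theta h\|_2+t\,\|\nabla(\omega^\theta h)\|_2\leq C_\theta\,t\,\|\omega^\theta\nabla h\|_2.
\end{equation}
If~$\omega(1)\,(u_0,\nabla u_0,u_1)\in L^2$ and~$\omega g\in L^1_{\mathrm{loc}}([1,\infty),L^2)$, then the solution to~\eqref{eq:lin} satisfies~$\omega\,(v,\nabla v,v_t)\in\Cc([1,\infty),L^2)$ and
\begin{equation}\label{eq:wen}
\|\omega\,(\nabla v,v_t)(t)\|_2\leq\|\omega(1)\,(\nabla u_0,u_1)\|_2+\int_1^t\|\omega g(s)\|_2\,ds.
\end{equation}
\end{Lem}

\begin{proof}
First let~$h,u_0,u_1,g$ be real, smooth and compactly supported. With~$H=\omega^\theta h$, an integration by parts gives
\[ \|\omega^\theta\nabla h\|_2^2=\|\nabla H-\theta H\nabla\psi\|_2^2\geq\|\nabla H\|_2^2+\theta\int H^2\Delta\psi\,dx. \]
Since~$\Delta\psi=n\mu/t^2$, this proves~\eqref{eq:Poinc}. Next, $v$ is smooth, and has compact support in~$x$ by the finite speed of propagation. With~$y=x/t$ we have~$\psi_t=-\mu|y|^2/t$ and~$\nabla\psi=\mu y/t$, so
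\[ \frac12\frac{d}{dt}\,\|\omega\,(\nabla v,v_t)\|_2^2=\int\omega^2gv_t\,dx-\frac\mu t\int\omega^2\Bigl(|y|^2v_t^2+|y|^2|\nabla v|^2+2v_t\,y\cdot\nabla v+v_t^2\Bigr)dx. \]
The bracket is at least~$(|y|\,|\nabla v|-|v_t|)^2\geq0$, and~\eqref{eq:wen} follows. The general case is obtained by density. Indeed, by~\eqref{eq:wen} and~\eqref{eq:Poinc}, the approximations of~$\omega\,(v,\nabla v,v_t)$ converge in~$L^2$, locally uniformly in~$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:weight}]
Take~$m=1$, so that~$\kappa=n(p-1)-2-\gamma>0$. Let~$Y$ consist of all~$u\in X$ such that~$\omega\,(u,\nabla u,u_t)\in\Cc([1,\infty),L^2)$ and
\[ \|u\|_Y:=\|u\|_X+\sup_{t\geq1}\|\omega\,(\nabla u,u_t)(t)\|_2<\infty. \]
By~\eqref{eq:Poinc} we have~$\|\omega u(t)\|_2\lesssim t\,\|u\|_Y$, so~$Y$ is complete. For~$\theta\in(0,1]$, estimates~\eqref{eq:Sob} and~\eqref{eq:Poinc} and H\"older's inequality give
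\[ \|\omega^\theta u\|_{2p}\lesssim t^{\frac n{2p}-\frac n2+1}\,\|\omega\nabla u\|_2^\theta\,\|\nabla u\|_2^{1-\theta}\lesssim t^{\frac n{2p}-n+\theta(\frac n2+1)}L(t)\,\|u\|_Y. \]
Define~$g$ and~$M$ as in Section~\ref{sec:proof}, with~$Y$ in place of~$X$. For~$\delta\in(0,1]$, the choice~$\theta=\delta/p$ yields, as in~\eqref{eq:g},
\begin{equation}\label{eq:gw}
\|\omega^\delta g(t)\|_2\lesssim t^{-1-\kappa-(1-\delta)(\frac n2+1)}L(t)^pM.
\end{equation}
With~$\delta=1$, this bounds the integral in~\eqref{eq:wen} by~$CM$. Now fix~$\delta$ so small that~$\delta(\frac n2+1)<\kappa$. Since~$\|\omega^{-\delta}\|_2=C_\delta\,t^{n/2}$, the Cauchy--Schwarz inequality and~\eqref{eq:gw} give
\[ t\,\bigl(\|g\|_1+t^{\frac n2}\|g\|_2\bigr)\lesssim t^{\frac n2+1}\,\|\omega^\delta g\|_2\lesssim t^{-1-\kappa+\delta(\frac n2+1)}L(t)^pM. \]
So the integral in Lemma~\ref{Lem:lin} is also bounded by~$CM$. In the same way, $\|(u_0,u_1)\|_{\D_1}\lesssim d$. Hence~\eqref{eq:contr} holds in~$Y$, and the rest of Section~\ref{sec:proof} applies unchanged.
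\end{proof}

\appendix

\section{The loss at the threshold~$\mu=n+2$}\label{sec:app}

We check that~$L$ cannot be replaced by a constant when~$m=1$ and~$\mu=n+2$, even for~$f=0$ and data in~$\Cc_c^\infty$. Let~$\varphi\in\Cc_c^\infty(\R^n)$ have integral~$1$, and set
\[ v(t,x):=\int\varphi(x-ty)\,P(y)\,dy,\qquad P(y):=(1-|y|^2)_+^{1/2}. \]
Regard~$\varphi$ as a function on~$\R^{n+3}$ which does not depend on the last three variables. Up to a constant, $v(t,\cdot)$ is its mean over spheres of radius~$t$. Spherical means in~$\R^N$ satisfy Darboux's equation~$v_{tt}-\Delta v+\frac{N-1}{t}v_t=0$ (see~\cite{John}), so~$v$ solves~\eqref{eq:lin} with~$\mu=n+2$ and~$g=0$.

As~$t\to\infty$, the functions~$V^{(t)}(y):=t^nv(t,ty)$ are mollifications of~$P$, and converge to~$P$ in~$L^2$. But~$P\notin H^1$, because~$|\nabla P|^2=|y|^2/(1-|y|^2)$ is not integrable on the unit ball. By weak compactness,
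\[ t^{\frac n2+1}\,\|\nabla v(t)\|_2=\|\nabla V^{(t)}\|_2\longrightarrow\infty. \]

\end{document}
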